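\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Stable mass varying particle lumps have no light rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gas of particles whose mass depends on a scalar field can form static lumps, and Bernardini and Bertolami asked whether a regular lump that looks like a Schwarzschild black hole can be stable.
We show that it cannot, for any mass function and any scalar potential, of either sign.
If the squared sound speed of the fluid is at most $1/3$, as it is for an ideal gas, then every spherical lump with a light ring is radially unstable.
Stable lumps therefore obey $M(r)/r<1/3$ at all radii.
Equilibrium alone gives no such restriction: we construct smooth lumps of degenerate fermions that come arbitrarily close to their Schwarzschild radius.
For stiffer fluids, any finite bound on the sound speed keeps the surface of a stable lump a finite distance from that limit.
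The proofs are analytic and rest on a formula for the second variation of the mass in which neither the potential nor the coupling appears.
\end{abstract}

\maketitle

\section{Introduction}

If the mass of neutrinos or of dark matter is set by the dark energy field \cite{Far04}, that field also mediates an attraction between the particles.
The homogeneous fluid can then fragment \cite{Afs05} and form bound lumps \cite{Bro08}.
The same mechanism, at another scale, holds together the fermion soliton stars of Lee and Pang \cite{Lee87}.
The scalar field contributes anisotropic stresses and possibly negative energy, so it is not obvious how compact these objects can be.

Bernardini and Bertolami \cite{BB09} studied lumps of uniform density with several prescribed profiles for the particle mass (see also Ref.~\cite{Ber10}).
They found that the limiting ratio of mass to radius changes with the profile, and that some regular solutions look like Schwarzschild black holes from outside.
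They left open whether such solutions can be stable.

The available bounds do not settle this.
Those of Buchdahl, Bondi and their successors \cite{Buc59,Bon64,And08,Kar08} assume a nonnegative energy density, and so does the scalar-tensor bound of Ref.~\cite{Tsu98}.
The recent bounds of Bors and Sta\'nczy \cite{Bor26} concern one fermionic equation of state with no scalar field.
When the core may have negative energy, equilibria exist arbitrarily close to the Schwarzschild radius \cite{Bon64,Arr24}.
Limits that use radial stability have been found numerically for fluid and elastic stars \cite{Urb19,Alh22}.
Closest to our problem are the numerical studies of fermion soliton stars with a Yukawa coupling and a quartic potential \cite{Del23a,Del23b}.
They find $M/R\approx0.27$ at the maximum mass when the potential is nonnegative, and leave the radial stability of the solutions with anti-de Sitter cores undecided.

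In this work we answer the question for all potentials and couplings at once.
We prove that a radially stable lump of gas has no light ring, that is, no circular null geodesic, either inside or outside the matter.
We assume no monotonic density profile, no sign for the energy density and no approximation for the scalar field.
The instability is linear and spherical, and so differs from the nonlinear one conjectured to follow from trapped light \cite{Kei16,Cun17}.
The method combines the variational approach to stellar stability \cite{Cha64,Har65} with phase-plane estimates in the spirit of Refs.~\cite{Bon64,Kar08}.

Section II collects the thermodynamics that we need.
Section III reduces the static equations to a planar system.
Section IV computes the second variation of the mass.
Section V contains the stability theorems and the construction of black-hole-like lumps, and section VI gives our conclusions.
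We use geometrized units, with $\hbar=1$.

\section{Thermodynamic properties of mass varying matter}

As in Ref.~\cite{BB09}, the particles are treated as a perfect fluid.
Its energy density $\rho_f(n,s,\phi)$ depends on the number density $n$, the entropy per particle $s$ and the scalar field $\phi$.
The pressure, the enthalpy density and the sound speed are given by
\begin{equation}
p_f=n\,\partial_n\rho_f-\rho_f,\qquad w=\rho_f+p_f\ge0,\qquad c_s^2\,w=n\,\partial_np_f\ge0,
\end{equation}
with derivatives taken at fixed $s$ and $\phi$.

In an ideal gas of particles of mass $m(\phi)$, adiabatic compression scales all momenta as $n^{1/3}$.
Hence $\rho_f=n\langle e\rangle$, where $e=(m^2+n^{2/3}q^2)^{1/2}$ and the average is over a fixed distribution of $q$.
In terms of the particle speed $v=n^{1/3}q/e$,
\begin{equation}
w=n\Big\langle e\Big(1+\frac{v^2}{3}\Big)\Big\rangle,\qquad
\frac w3-c_s^2w=\frac n9\big\langle e\,(1-v^2)(3-v^2)\big\rangle\ge0 .
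\end{equation}
Thus $c_s^2\le1/3$ for every distribution and every $m(\phi)$, including the degenerate Fermi gas and mixtures of species.
This inequality is the only property of the gas used in the main theorem.

\section{Static lumps}

The scalar field is minimally coupled to gravity and obeys $\Box\phi=V_{,\phi}+\partial_\phi\rho_f$, with an arbitrary potential $V$.
We write
\begin{equation}
\dd s^2=-N^2\dd t^2+a^2\dd r^2+r^2\dd\Omega^2,\qquad a^{-2}=1-\frac{2M(r)}{r}.
\end{equation}
With $K=\phi'^2/2a^2$, the total energy density and radial pressure are $\rho=\rho_f+K+V$ and $p=p_f+K-V$.
The tangential pressure is $p-2K$, and $\rho+p=w+2K$.
The Einstein and Tolman-Oppenheimer-Volkoff (TOV) equations read
\begin{equation}
M'=4\pi r^2\rho,\qquad
y\equiv\frac{rN'}{N}=a^2\Big(\frac Mr+4\pi r^2p\Big),\qquad
rp'=-(w+2K)\,y-4K .
\label{tov}
\end{equation}

By a \emph{lump} we mean a horizonless, piecewise smooth solution with $w\not\equiv0$ and with $N$, $a$, $\phi$, $\phi'$ and $p$ continuous.
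It is regular at the center, and at infinity $N\to1$, $M\to M_\infty<\infty$ and $r^2p\to0$.
The fluid density may jump.
Several scalar fields can be included by summing in $K$, and nothing below changes.

Let a dot denote $\dd/\dd\tau$, with $\tau=\ln r$, and define
\begin{equation}
x=1-y,\qquad W=4\pi r^2a^2w\ge0,\qquad S=8\pi r^2a^2K\ge0 .
\end{equation}
Light rings are the critical points of $N/r$, that is, the zeros of $x$.
Eqs.~(\ref{tov}) become
\begin{equation}
\dot x=a^2-3x+2x^2-(2-x)W+xS,\qquad \dot a=a\,(x-1+W+S).
\label{sys}
\end{equation}
The orbit begins and ends at $(x,a)=(1,1)$.
Along it, a function $F(x,a)$ evolves as $\dot F=D_0F+WD_WF+SD_SF$, where
\begin{eqnarray}
D_0&=&(a^2-3x+2x^2)\,\partial_x+(x-1)\,a\,\partial_a,\nonumber\\
D_W&=&(x-2)\,\partial_x+a\,\partial_a,\qquad D_S=x\,\partial_x+a\,\partial_a .
\end{eqnarray}
We shall use the combinations
\begin{equation}
h=a^2-x,\qquad H=\frac h{a^2}=\frac{3M}r+4\pi r^2p,\qquad X=\frac{2-x}a,\qquad Z=\frac xa ,
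\end{equation}
whose derivatives are
\begin{equation}
\begin{array}{c|ccc}
 &D_0&D_W&D_S\\ \hline
h&-(3-2x)h&\quad h+2+a^2\quad&h+a^2\\
H&-H&(2+x)/a^2&x/a^2\\
X&(2-a^2-x^2)/a&0&-2/a\\
Z&a(1+Z^2)-2Z&-2/a&0
\end{array}
\label{table}
\end{equation}
The weight $E=Nr/a$ satisfies $\dot E=(3-2x-W-S)E$.
Also $\dd\ln(Na)/\dd\tau=W+S$, so that $\int(W+S)\,\dd\tau$ is finite.

Whatever the sign of $V$, every lump satisfies
\begin{equation}
h\ge0,\qquad x\le1,\qquad 8\pi r^2a^2p=3-2x-a^2\ge0 .
\label{region}
\end{equation}
Indeed, $Eh$ vanishes at the center and has derivative $E[(2+a^2)W+a^2S]\ge0$, which gives the first inequality.
Next,
\begin{equation}
a\dot X=-2(1-aX)^2-a^2(1-X^2)-2S .
\end{equation}
So $X$ decreases strictly whenever $|X|<1$.
Since $X\to1$ at infinity, we must have $X\ge1$ everywhere.
Therefore $x\le\min(a^2,2-a)\le1$.
Finally, $y\ge0$ and the TOV equation show that $p$ is nonincreasing, and it tends to zero.

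\section{Equilibrium and the variation of the mass}

An equilibrium is a critical point of $M_\infty$ among momentarily static configurations in which each shell keeps its particle number and entropy.
We call it \emph{radially stable} if the second variation of $M_\infty$ is nonnegative.

To prove instability one unfavorable deformation is enough.
We move the shell at $r$ to $\tilde r=r+\epsilon\,\xi(r)$ and let it \emph{carry its value of $\phi$ with it}.
No derivative of $V$ or $m$ then enters.
Let $\xi=r\eta$ vanish at large $r$.
The proper thickness of a shell is multiplied by $\Lambda=\tilde r'\tilde a/a$, where $\tilde a^{-2}=1-2\tilde M/\tilde r$, and the Hamiltonian constraint is
\begin{equation}
\tilde M'=4\pi\tilde r^2\tilde r'\tilde\rho,\qquad
\tilde\rho=\rho_f\Big(\frac{n\,r^2}{\Lambda\tilde r^2},s,\phi\Big)+V(\phi)+\frac K{\Lambda^2}.
\label{constraint}
\end{equation}

Subscripts $1$ and $2$ will denote derivatives at $\epsilon=0$.
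By the TOV equation, the first order of Eq.~(\ref{constraint}) is solved by $M_1=-4\pi r^2p\,\xi$.
It follows that
\begin{eqnarray}
(\ln\Lambda)_1&=&\xi'-y\eta=\dot\eta+x\eta\equiv\alpha,\nonumber\\
(\ln\Lambda)_2&=&-\xi'^2+2y(1+y)\eta^2+a^2M_2/r,\nonumber\\
\rho_1&=&-w(\alpha+2\eta)-2K\alpha,\nonumber\\
\rho_2&=&(1+c_s^2)\,w(\alpha+2\eta)^2+4K\alpha^2+2w\eta^2-(w+2K)(\ln\Lambda)_2 .
\end{eqnarray}
We insert these in $M_2'=4\pi r^2[\rho\,(4\xi'\eta+2\eta^2)+2(\xi'+2\eta)\rho_1+\rho_2]$ and use $\rho=w+2K-p$.
The result is
\begin{eqnarray}
\frac{(NaM_2)'}{4\pi Na}&=&r^2w\big[c_s^2(\alpha+2\eta)^2-(y^2+2y)\eta^2\big]\nonumber\\
&&+\,2r^2K\big[\alpha^2+(2+2y-y^2)\eta^2\big]-2p\,(r\xi^2)' .
\end{eqnarray}
The last term is integrated by parts, using
\[
2r(Nap)'=Na\big[(1-a^2)(w+2K)-8K\big].
\]
The second variation $Q=M_2(\infty)$ then takes the form
\begin{equation}
Q=\int E\,\Big\{W\big[c_s^2(\alpha+2\eta)^2-A\eta^2\big]+S\big[\alpha^2-B\eta^2\big]\Big\}\,\dd\tau ,
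\label{Q}
\end{equation}
where
\begin{equation}
A=x^2-4x+2+a^2,\qquad B=x^2+a^2 .
\end{equation}
For $S=0$ this is Chandrasekhar's functional \cite{Cha64}.

For a smooth lump, $Q<0$ also implies exponential growth, by the standard argument of Ref.~\cite{Lav65}.
Take a general perturbation $U=(\xi,\delta\phi)$, ours being the case $\delta\phi=-\xi\phi'$.
The constraint gives $\delta M_\infty=4\pi\int Nar^2(F_1\xi+F_2\delta\phi)\,\dd r$, with
\[
F_1=p_f'+\frac{wN'}N+\phi'\partial_\phi\rho_f,\qquad
F_2=V_{,\phi}+\partial_\phi\rho_f-\frac{(Nr^2\phi'/a)'}{Nar^2}.
\]
The linearized equations of motion are $wa^2\xi_{tt}=-N^2\delta F_1$ and $\delta\phi_{tt}=-N^2\delta F_2$.
They describe oscillations with potential energy $Q/2$ and kinetic energy $\|U_t\|^2/2$, where
\[
\|U\|^2=4\pi\int\frac{ar^2}{N}\,(wa^2\xi^2+\delta\phi^2)\,\dd r .
\]
If $Q=-\gamma^2\|U\|^2<0$ initially, choose $U_t=\gamma U$, so that the conserved energy is zero.
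Then $(\|U\|^2)_{tt}=4\|U_t\|^2$, and $\ln\|U\|$ is convex by the Cauchy-Schwarz inequality.
Hence $\|U(t)\|\ge e^{\gamma t}\|U(0)\|$.

\section{Stability of equilibrium configurations}

Our main result is the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let a lump with $c_s^2\le1/3$ be radially stable. Then it has no light ring, and at every radius}
\begin{equation}
\frac{3M(r)}r\le\frac{3M(r)}r+4\pi r^2p(r)<1 .
\label{main}
\end{equation}

\medskip
Since $H<1$ is equivalent to $x>0$, and $p\ge0$, it suffices to find a deformation with $Q<0$ whenever $x$ has a zero.
We build it separately inside and outside the innermost light ring.

\subsection{A comparison principle}

Suppose that $c_s^2\le\sigma^2$.
Given a function $k(x,a)$, set $\kappa=2+x-k$ and define a positive $\eta$ by $\dot\eta=-\kappa\eta$.
Then $\alpha=(k-2)\eta$.
We call a pair $(F,k)$ \emph{admissible} at a point if
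\begin{eqnarray}
0&\le&D_0F+(3-2x-2\kappa)F,\label{C0}\\
\sigma^2k^2&\le&R_W\equiv A+D_WF-F,\label{CW}\\
(k-2)^2&\le&R_S\equiv B+D_SF-F .\label{CS}
\end{eqnarray}
The derivative of $EF\eta^2$ exceeds the integrand of Eq.~(\ref{Q}) by
\begin{equation}
E\eta^2\Big\{D_0F+(3-2x-2\kappa)F+W\big[R_W-c_s^2k^2\big]+S\big[R_S-(k-2)^2\big]\Big\},
\label{excess}
\end{equation}
which is nonnegative for an admissible pair.
Our functions $F$ will be continuous and piecewise smooth.
Along an orbit, the derivative of $F$ is almost everywhere that of the piece in use, so the pieces can be checked separately.

Let $\Phi$ be admissible for $r\le r_*$ and $\Psi$ for $r\ge r_*$, each with its own locally bounded $k$.
Suppose that $\kappa=O(r^2)$ and $\Phi$ is bounded at the center, and that $\kappa$ and $\Psi$ are bounded and $r\eta^2\to0$ at infinity.
Taking $\eta$ continuous at $r_*$ and integrating, we obtain
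\begin{equation}
Q\le E\eta^2\,(\Phi-\Psi)\Big|_{r=r_*}.
\label{glue}
\end{equation}
Cutting $\eta$ off over a unit interval of $\tau$ changes $Q$ by an amount that vanishes as the interval recedes, because $r\eta^2\to0$ and $W+S$ is integrable.
Smoothing $\eta$ also changes $Q$ arbitrarily little.
So a negative right-hand side in Eq.~(\ref{glue}) proves instability.

For $F=hG$, the table (\ref{table}) turns Eq.~(\ref{C0}) into $h(D_0G-2\kappa G)\ge0$, and gives
\begin{equation}
R_W=A+(2+a^2)G+hD_WG,\qquad R_S=B+a^2G+hD_SG .
\end{equation}
In the next two subsections $\sigma^2=1/3$.
Decimal coefficients are exact unless followed by dots.

\subsection{Inside the innermost light ring}

Here $0\le x\le1$.
Put $u=x/a^2=1-H$, so that $Z=ua$.
By Eq.~(\ref{region}), $u$, $H$ and $Z$ lie in $[0,1]$, and $Z\le a$.
We choose
\begin{equation}
\Phi=hG,\qquad G=\frac54\max\Big(Z,\frac{u^2}2\Big)-\frac H{50}.
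\label{inner}
\end{equation}
The last term contributes $H(1+2\kappa)/50$ to $D_0G-2\kappa G$.
Since $H(a^2+x)\le a^2$, it lowers $R_W$ by at most $(4+a^2)/50$ and $R_S$ by at most $a^2/50$.

\medskip\noindent
\emph{(i) The region $a^2<Z/2$.}
Here the maximum in Eq.~(\ref{inner}) is $u^2/2$, and $x=ua^2\le u^3/4$.
We take $k=2+x$, so that $\kappa=0$.
Then $D_0G\ge0$, and
\[
R_S-x^2\ge a^2\Big(0.98+\frac58u^2-\frac54u^2H\Big)>0 .
\]
Using $a^2\ge x$ and $uH\le1/4$, we also have
\begin{eqnarray*}
R_W-\frac{k^2}3&\ge&\frac23-0.08-\frac{16}3x+0.98\,a^2+\frac54u^2-\frac54uH(2+x)\\
&\ge&\frac23-0.08-5x+\frac{15}4u^2-\frac52u\\
&\ge&\frac23-0.08-\frac54u(1-u)(2-u).
\end{eqnarray*}
This is positive because $u(1-u)(2-u)\le2/(3\sqrt3)<2/5$.

\medskip\noindent
\emph{(ii) The region $a^2\ge Z/2$.}
Now the maximum is $Z$.
With $\Gamma=0.98+1.25Z+Z^2$, we find
\begin{equation}
R_S\ge a^2\Gamma,\qquad
R_W\ge{\cal R}\equiv a^2\Gamma-(4Z+2.5)\,a+5Z+1.92 .
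\end{equation}
Let $\lambda=(1-Z^2)/2Z$ and $d=0.98+0.7Z$, and take
\begin{equation}
k=\max\,(3-a\lambda,\;2-ad,\;0),
\end{equation}
omitting the first entry when $Z=0$.

Condition (\ref{C0}) follows from
\[
D_0G-2\kappa G=\frac54\big[a(1-Z^2)-2Z(3-k)\big]+\frac H{50}(1+2\kappa).
\]
The bracket is nonnegative by the choice of $k$.
If $k\le2$, then $\kappa\ge0$.
Otherwise $\kappa=a(1+Z^2)/2Z-1\ge-1/2$, since $a\ge Z$.

For condition (\ref{CS}), note that $\Gamma-d^2=0.0196-0.122Z+0.51Z^2>0$.
It is therefore enough that $|k-2|\le ad$, and only $3-a\lambda\le2+ad$ needs proof.
Since $0.02/Z+Z/5>0.12$,
\[
\lambda+d=\frac1{2Z}+0.98+\frac Z5>\frac{0.48}Z+1.1>\sqrt{\frac2Z}\ge\frac1a ,
\]
as required.

For condition (\ref{CW}) we need $k^2\le3{\cal R}$.
First,
\begin{equation}
3{\cal R}-(2-ad)^2\ge(1.9+2Z)\,a^2-2(1.79+4.6Z)\,a+1.76+15Z>0
\label{first}
\end{equation}
for all $a>0$, because $(1.9+2Z)(1.76+15Z)$ exceeds $(1.79+4.6Z)^2$ coefficient by coefficient.
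This covers $k=2-ad$ and $k=0$.
When $k=3-a\lambda$, we must show that
\begin{equation}
g(a)\equiv3{\cal R}-(3-a\lambda)^2=(3\Gamma-\lambda^2)\,a^2+6(\lambda-2Z-1.25)\,a+15Z-3.24
\end{equation}
is nonnegative.

If $Z\ge1/4$, the constant term of $g$ is positive, and it suffices that its discriminant be negative.
The discriminant is $-\Delta/Z^2$, where
\[
\Delta=165Z^5-35.64Z^4-67.2Z^3-10.8324Z^2+30Z-5.76 .
\]
With $Z=1/4+z$ and $z\ge0$,
\begin{eqnarray*}
\Delta&=&0.0348\ldots+(12.97\ldots)\,z-48.81615z^2+0.285z^3+170.61z^4+165z^5\\
&>&z\,(12-49z+170z^3)\ge0 .
\end{eqnarray*}
The last step is the arithmetic-geometric mean inequality, which gives $6+6+170z^3\ge54z$.

If $0<Z<1/4$, then $1/\lambda\le32Z/15$ and the linear coefficient of $g$ is positive.
So $g$ is increasing or concave for $a>0$, and its minimum on an interval lies at an endpoint.
The relevant values of $a$ lie between $a_-=3/(5\lambda)$ and $a_+=1/(\lambda-d)$.
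The lower limit follows from $a^2\lambda^2\ge(1-Z^2)^2/8Z>9/25$, and the upper one from $3-a\lambda\ge2-ad$.
At $a_+$ these two entries coincide, so $g(a_+)>0$ by Eq.~(\ref{first}).
At the other end,
\[
g(a_-)=3\Gamma a_-^2+15Z-\frac{3.6\,(2Z+1.25)}\lambda\ge(15-13.44)Z>0 .
\]

Thus $\Phi$ is admissible throughout $0\le x\le1$.
Near the center $k=3-a\lambda$, and $\kappa=(a^2+x^2)/2x-1=O(r^2)$.

\subsection{Outside the innermost light ring}

Here $x$ may have either sign.
With $x_+=\max(x,0)$, we choose
\begin{equation}
\Psi=-\frac h{60}-\frac{x_+^2}{12}.
\label{outer}
\end{equation}

For $x\le0$ take $k=2+x$.
Then Eq.~(\ref{C0}) is an equality, $R_S-x^2=59a^2/60$, and
\[
R_W-\frac{k^2}3=\frac{19}{30}-\frac{16}3x+\frac23x^2+\frac{59}{60}a^2>0 .
\]

For $0<x\le1$ we have
\[
R_S=\frac{11}{12}x^2+\frac{59}{60}a^2\equiv b^2,\qquad R_W=b^2-\frac{11}3x+\frac{59}{30},
\]
with $b>0$.
Take $k=2-b$, which makes Eq.~(\ref{CS}) an equality.
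From $a^2\ge x\ge x^2$ we get $b^2\ge\frac{11}{12}x^2+\frac{59}{60}x$ and $b\ge11x/8$.
Hence
\[
3R_W-k^2=2b^2+4b-11x+\frac{19}{10}\ge\frac{11}6x^2-\frac{53}{15}x+\frac{19}{10}>0 ,
\]
since the last quadratic has negative discriminant.
With $\kappa=x+b$, the right-hand side of Eq.~(\ref{C0}) equals
\[
2b\,|\Psi|-\frac2{15}xh+\frac{x^2}{12}.
\]
It is nonnegative because $|\Psi|\ge x\sqrt{h/180}$, $b\ge\sqrt{59h/60}$ and $59/10800>1/225$.
At infinity $\kappa\to1+\sqrt{1.9}$, so $r\eta^2\to0$.

We can now finish the proof of Theorem 1.
Suppose that $x$ has a zero, and let $r_*$ be the first.
There $h=a^2$ and $H=1$, so $\Phi=-a^2/50$ and $\Psi=-a^2/60$.
Eq.~(\ref{glue}) gives
\begin{equation}
Q\le-\frac{1}{300}\,N a\,r\,\eta^2\Big|_{r=r_*}<0 ,
\end{equation}
and the lump is unstable. \hfill$\square$

\subsection{Stiffer matter}

The hypothesis $c_s^2\le1/3$ cannot be weakened to causality.
Numerically, stable fluid stars with $c_s=1$ reach $M/R\approx0.354$ and have light rings \cite{Urb19}.
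A gap from the black-hole limit nevertheless survives at any finite sound speed.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let a radially stable lump have its fluid contained in $r\le R$, with $c_s^2\le\sigma^2$ for some $\sigma\ge1$. Then for all $r\ge R$,}
\begin{equation}
\frac{2M(r)}r<\frac{56\sigma^2}{1+56\sigma^2}.
\end{equation}

\medskip
To prove this, let $C=4\sigma^2$, and take $\Phi=hG$ with $G=\max(C-h/21,\,0)$ and $k=2+x_+$.
Then $\kappa\le0$, $G\ge0$ and $D_0G\ge0$, so Eq.~(\ref{C0}) holds.
Where $G>0$,
\[
R_S=B+Ca^2-\frac{h(2a^2+h)}{21},\qquad R_W=R_S+2-4x+2C-\frac{4h}{21}.
\]
By Eq.~(\ref{region}), $a^2\le3-2x$ and $h\le3-3x$.
There are three cases.

If $x\ge0$, then $h\le a^2\le3$, $G>0$ and $A\ge0$.
Hence $R_S\ge x^2$ and $R_W>(C-1)(2+a^2)\ge\sigma^2(2+x)^2$.

If $x<0$ and $G>0$, then $R_S$ is concave in $a^2$.
It equals $20x^2/21$ at $a^2=0$, and $(1+C)(3-2x)-(27-48x)/21>0$ at $a^2=3-2x$.
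So $R_S\ge0$ and $R_W>2C>4\sigma^2$.

If $G=0$, then $-x\ge27\sigma^2$, so $R_W=A>4\sigma^2$ and $R_S=B>0$.

Thus $\Phi$ is admissible everywhere, and Eq.~(\ref{CW}) is strict.
Outside any $r_*\ge R$ take $\Psi=0$ and $k=2$, which gives $\eta\propto N/r$.
Condition (\ref{CW}) is not needed there, since $W=0$.
If $h(r_*)\ge84\sigma^2$, the right-hand side of Eq.~(\ref{glue}) vanishes.
The inequality is strict by Eq.~(\ref{excess}), because $W\not\equiv0$, and so $Q<0$.
Stability therefore requires $h<84\sigma^2$ for $r\ge R$, and then $a^2\le1+2h/3<1+56\sigma^2$. \hfill$\square$

\subsection{Lumps that resemble black holes}

It remains to see that stability is really needed.
We adapt the anti-de Sitter core with a surrounding shell of Refs.~\cite{Dan17,Arr24}, and read off $V$ and $m$ from the solution.

\medskip\noindent
\textbf{Proposition 3.} \emph{There are smooth functions $V$ and $m>0$ for which a degenerate Fermi gas forms a lump of radius $R$ with $2M(R)/R$ as close to $1$ as desired, and with an exterior as close as desired to Schwarzschild's.}

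\medskip
Prescribe $\phi=\delta\,(1+r^2)^{-1/2}$, so that $S=4\pi r^2\phi'^2=O(\delta^2)$.
Prescribe also $W=\ell\beta\,\omega(\beta\tau)$, where $\omega(\tau)\propto\exp[-1/(\tau-\tau^2)]$ on $(0,1)$, vanishes elsewhere and has unit integral.
The fluid then occupies $1<r<R=e^{1/\beta}$.
We solve Eqs.~(\ref{sys}) outward from a regular center with pressure $p_0>0$.

For $\delta=0$ the core is anti-de Sitter, with $x=a^2=(1+8\pi p_0r^2/3)^{-1}$.
The value of $X=2/a-a$ at $r=1$ can be made arbitrarily large by increasing $p_0$.
As $\beta\to\infty$, the passage through the shell tends to the flow of $D_W$, which preserves $X$ and multiplies $a$ by $e^\ell$.
The pressure has the sign of $2aX-1-a^2$, which changes at $a_*=X+\sqrt{X^2-1}$.
For large $\beta$, varying $\ell$ therefore gives a curve of values $(x,a)$ at $r=R$ that crosses $p=0$ near $a=a_*$.

Outside the shell, put $\zeta=1/r$ and $\Pi=r^4p$.
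Eqs.~(\ref{tov}) become
\[
\frac{\dd M}{\dd\zeta}=4\pi(\Pi-2r^4K),\qquad
\zeta\frac{\dd\Pi}{\dd\zeta}+4\Pi=(2y+4)\,r^4K,
\]
where $r^4K=\delta^2(1-2M\zeta)/[2(1+\zeta^2)^3]$ and $y=(M\zeta+4\pi\zeta^2\Pi)/(1-2M\zeta)$.
This regular singular system has one solution analytic at $\zeta=0$ for each $M_\infty$.
As $\delta\to0$ it tends to the Schwarzschild solution on $r\ge R$, locally uniformly in $M_\infty\in(0,R/2)$.
The values of these solutions at $R$ thus form a curve close to $p=0$.
For small $\delta>0$ it still meets the interior curve, and the intersection gives a global solution with $2M(R)/R$ close to $1-a_*^{-2}$.

Finally, define
\[
\mu=\frac{\mu_0}N,\qquad n=\frac w\mu,\qquad m^2=\mu^2-(3\pi^2n)^{2/3},\qquad V=K+p_f-p ,
\]
where $p_f$ is the Fermi pressure at density $n$ and mass $m$.
A large constant $\mu_0$ makes $m^2$ positive.
The functions $m$ and $V$ are smooth in $r$, in $r^2$ at the center and in $1/r$ at infinity.
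They are therefore smooth functions of $\phi\in[0,\delta]$, which we extend smoothly to all $\phi$.
The Euler equation holds because $N\mu$ is constant.
The scalar equation follows from it and the TOV equation, since $\phi'\ne0$ for $r>0$. \hfill$\square$

\medskip
By Theorem 1, all these lumps with $M(R)/R\ge1/3$ are unstable.

\section{Conclusions}

Regular lumps of mass varying gas that resemble Schwarzschild black holes exist, but none of them is stable.
A stable lump has no light ring and satisfies $M(r)/r<1/3$ at every radius, however the potential and the coupling are chosen.
This answers the question of Ref.~\cite{BB09} for the gas of weakly interacting particles considered there.
It also proves, for arbitrary potentials, that stable fermion soliton stars are less compact than the photon sphere, as was observed numerically in particular models \cite{Del23a,Del23b}.
The branches with anti-de Sitter cores are included.

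The total pressure may exceed $\rho/3$, provided the excess comes from the scalar field.
If instead the fluid itself is stiffer than a gas, as it would be if the most compact profiles of Ref.~\cite{BB09} were attributed to the particles alone, Theorem 1 does not apply.
For a bounded sound speed one then has the weaker Theorem 2, whose constant we have not tried to optimize.

We do not claim that the compactness $1/3$ is attained or approached by stable lumps.
The optimal value lies between about $0.27$, according to the numerical models, and $1/3$.
Our results also assume spherical symmetry, a scalar field with the standard kinetic term, and a fluid description of the perturbations.
A collisionless gas responds anisotropically and needs a separate analysis.

\end{document}
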